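# From one bubble to many: unboundedly many solutions to the Allen–Cahn system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Allen–Cahn system with any number of phases and prescribed volumes on a closed Riemannian manifold. The known lower bounds for the number of solutions are topological invariants of the manifold. For general systems they require a parallelizable manifold and small volumes in fixed proportions. We prove that the number of solutions tends to infinity as the temperature parameter tends to zero. This holds on every closed manifold for all small volumes, and on every closed surface for all volumes. No symmetry of the potential and no nondegeneracy of the solutions is assumed.

## 1. Introduction

Yau conjectured that every closed three-manifold contains infinitely many minimal surfaces, and this is now a theorem [23]. A diffuse counterpart is due to Gaspar and Guaraco [14]: for an even double-well potential, the number of solutions of the Allen–Cahn equation on a closed manifold tends to infinity as $\varepsilon\to0$. Mazurowski and Zhou [21] adapted their min-max scheme to the constraint that each phase fills half of the manifold.

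Both works rest on the symmetry $u\mapsto-u$. Any other volume constraint breaks this symmetry, and a general mixture of several fluids has no symmetry at all. In that setting the photography method has given lower bounds in terms of the topology of the manifold [1, 2, 8]; see the survey [3]. We show that the number of solutions is in fact unbounded.

We now formulate the problem. Let $(M,g)$ be a smooth, closed, connected Riemannian manifold of dimension $N\ge2$, and let $m\ge1$. Put $2^*=2N/(N-2)$, with $2^*=\infty$ if $N=2$.

**Definition 1.1.** A function $W\in C^2(\mathbb R^m,[0,\infty))$ is a *multi-well potential* if the following conditions hold.

- $(W_0)$ Its zeros are $z_0=0$ and linearly independent points $z_1,\dots,z_m$, and $\nabla^2W$ is positive definite at each of them. The surface tensions
$$\sigma_{ab}=\inf\Big\{\int_0^1\sqrt{2W(\varphi)}\,|\varphi'|\ :\ \varphi(0)=z_a,\ \varphi(1)=z_b\Big\}$$
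satisfy $\sigma_{ab}<\sigma_{ai}+\sigma_{ib}$ whenever $i\notin\{a,b\}$.
- $(W_1)$ For some $\mathsf p\in(2,2^*)$, $\mathsf q>2$ and $c,C>0$, we have $|\nabla^2W(z)|\le C(1+|z|^{\mathsf p-2})$ for all $z$, and $W(z)\ge c|z|^{\mathsf q}$ for large $|z|$.

Every potential allowed in [2] is of this kind. Let $\ell_0,\dots,\ell_m$ be the barycentric coordinates of $\mathbb R^m$ with respect to $z_0,\dots,z_m$. We study the system
$$-\varepsilon\Delta_gu+\frac1\varepsilon\nabla W(u)=\lambda\in\mathbb R^m,\qquad \int_M\ell_i(u)\,dv_g=\mathrm v^i\quad(i=1,\dots,m).\tag{AC}$$
Thus $\int u$ is measured in the basis $z_1,\dots,z_m$, as is implicit in [2], and $\mathrm v^i$ is the volume of the $i$-th phase. We call $\mathrm v$ *admissible* if all $\mathrm v^i>0$ and $\mathrm v^0:=|M|-\sum_{i\ge1}\mathrm v^i>0$. We write $\theta^i=\mathrm v^i/|M|$ for the volume fractions and $\bar u=\sum\theta^iz_i$ for the mean value of $u$.

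The solutions of (AC) are the critical points of $\mathcal E_{\varepsilon,\mathrm v}$, the restriction of
$$\mathcal E_\varepsilon(u)=\int_M\Big(\frac\varepsilon2|\nabla u|^2+\frac1\varepsilon W(u)\Big)dv_g$$
to the maps in $W^{1,2}(M,\mathbb R^m)$ that satisfy the constraint. This functional is coercive and subcritical, so it satisfies the Palais–Smale condition (cf. [1, Lemma 5.5]).

Our main result is the following.

**Theorem A.** *Let $W$ be a multi-well potential and let $\mathrm v$ be admissible. The number of critical values of $\mathcal E_{\varepsilon,\mathrm v}$, and hence the number of solutions of (AC), tends to infinity as $\varepsilon\to0$ in each of the following cases:*

1. *$N=2$;*
2. *$N=3$ and $g$ has constant scalar curvature;*
3. *$N\ge3$ and $\nabla^2W(\bar u)$ is positive definite.*

*In particular, on every closed manifold there is $\mathrm v^*>0$, depending only on $W$ and $|M|$, such that this holds for all $\mathrm v\in(0,\mathrm v^*)^m$.*

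The next two theorems locate these critical values.

**Theorem B.** *In cases 1 and 2 there is $C=C(M,g,W,\mathrm v)$ with the following property. For every $t\ge C$ and all sufficiently small $\varepsilon$, the functional $\mathcal E_{\varepsilon,\mathrm v}$ has a critical value in $[t-Ct^{1-N},\,t+Ct^{1-N}]$.*

So for large $t$ and small $\varepsilon$ there are at least $ct^N$ critical values below $t$. This is the order of growth of the half-volume spectrum of [21].

**Theorem C.** *In case 3 there is $J_0>0$ such that, for every integer $k\ge1$, the functional $\mathcal E_{\varepsilon,\mathrm v}$ has a critical value*
$$\varepsilon^{-1}W(\bar u)|M|+\varepsilon^{N-1}\big(kJ_0+o(1)\big)\qquad\text{as }\varepsilon\to0.$$

The energies in Theorem C diverge as $\varepsilon\to0$. For small volumes there are also many solutions of small energy, in every dimension.

**Theorem D.** *There is $c=c(M,g,W)>0$ with the following property. Let $\mathrm v$ be admissible, and let $n\ge1$ be an integer with $n^{N-2}|\mathrm v|^2\le c$. Then, for all sufficiently small $\varepsilon$, the functional $\mathcal E_{\varepsilon,\mathrm v}$ has critical values $\Lambda_1<\dots<\Lambda_n$ with*
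$$c\,k^{1/N}|\mathrm v|^{(N-1)/N}\le\Lambda_k\le c^{-1}k^{1/N}|\mathrm v|^{(N-1)/N}.$$

The closest earlier result is due to Andrade, Corona, Nardulli, Piccione and Ponciano. It follows [8] for $m=1$ and [1] for $m=2$.

**Theorem (cf. [2, Theorem A]).** *Suppose that $M$ is parallelizable, and fix $\mathrm v\in\mathbb R^m_{>0}$. If $\alpha>0$ is small, and $\varepsilon$ is small in terms of $\alpha$, then $\mathcal E_{\varepsilon,\alpha\mathrm v}$ has at least $\operatorname{cat}(M)+1$ critical points. If all of them are nondegenerate, it has at least $2\mathcal P_1(M)-1$, where $\mathcal P_1(M)$ is the sum of the Betti numbers.*

Theorem A replaces both bounds by an arbitrarily large number. It removes parallelizability, nondegeneracy and the fixed proportions, and on surfaces it also removes the smallness of the volumes. By Theorem D, for $N\ge3$ the solutions of small energy alone number at least a constant times $|\mathrm v|^{-2/(N-2)}$.

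**Remark 1.2.** One expects the conclusion of Theorem A for every $N$ and every admissible $\mathrm v$. We do not prove this for $N\ge3$ outside cases 2 and 3; Remark 7.3 explains where the argument stops. We also locate only energies, and make no claim about the shape of the solutions.

Several ideas come from earlier work.

- Passing from a saddle of a $\Gamma$-limit to critical values by degree theory is due to Jerrard and Sternberg [15].
- The use of the mod 2 fundamental class of unordered configurations goes back to Bahri and Coron [4].
- Maximizing over the positions of mutually attracting peaks is a familiar device; see Lin, Ni and Wei [17].
- Theorem C has scalar predecessors for the Cahn–Hilliard equation in domains [6, 7, 24] and for subcritical equations on manifolds [12]. Like Byeon and Jeanjean [11], we do not assume that the ground states are nondegenerate.

The main new point is an energy estimate that is uniform in the number of bubbles and in the gaps between them. It allows the bubbles to fill a large fraction of $M$.

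The paper is organized as follows. In §2 we collect the tools. In §3 we set up the linking argument and state its outcome, Proposition 3.2. The upper estimates are in §4, and the lower estimates and the degree computation are in §5. Theorem C is proved in §6, and the other theorems in §7.

## 2. Main Tools and Preliminaries

### Abstract linking method

We use the following data.

- A Hilbert space $H$, a continuous affine surjection $V:H\to\mathbb R^n$, and $X=V^{-1}(0)$.
- A functional $E\in C^1(X)$ satisfying the Palais–Smale condition.
- A relatively compact open subset $D$ of a smooth manifold, and a continuous map $\Phi:\overline D\to H$.
- A bounded open set $\Xi\subset\mathbb R^{n'}$, and continuous maps $\mu:H\times\overline\Xi\to\mathbb R$ and $\Psi:H\times\overline\Xi\to\mathbb R^{\dim D+n'-n}$.

We allow $n=0$ and $n'=0$. Given $\delta>0$, put
$$S=\{(u,\zeta)\in X\times\overline\Xi:\ \Psi(u,\zeta)=0,\ \mu(u,\zeta)\le\delta\}.$$
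Let $\partial S$ be the part of $S$ where $\mu=\delta$ or $\zeta\in\partial\Xi$.

**Lemma 2.1** (cf. [15]). *Let $\Lambda_-\le\Lambda_+$, and assume the following.*

- *(L1) If $\Phi(y)\in X$, then $E(\Phi(y))\le\Lambda_+$. If also $y\in\partial D$, then $E(\Phi(y))<\Lambda_-$.*
- *(L2) $E\ge\Lambda_-$ on $S$, and $E>\Lambda_+$ on $\partial S$.*
- *(L3) The map $(y,\zeta)\mapsto\big(\Psi(\Phi(y),\zeta),V(\Phi(y))\big)$, on the open subset of $D\times\Xi$ where $\mu(\Phi(y),\zeta)<\delta$, has mod 2 degree one at $0$.*

*Then $E$ has a critical value in $[\Lambda_-,\Lambda_+]$.*

*Proof.* Suppose not. The deformation lemma gives a homotopy $h_t$ of $X$, with $h_0=\mathrm{id}$, which does not increase $E$ and satisfies $h_1(\{E\le\Lambda_+\})\subset\{E<\Lambda_-\}$. Extend it to $H$ by $h_t(u)=h_t(\pi u)+u-\pi u$, where $\pi$ is the orthogonal projection onto $X$. Then $V\circ h_t=V$.

Replace $\Phi$ by $h_t\circ\Phi$ in (L3), both in the map and in its domain. At a zero in $\overline D\times\overline\Xi$ with $\mu\le\delta$, we have $\Phi(y)\in X$ and $(h_t\Phi(y),\zeta)\in S$. Hence
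$$\Lambda_-\le E(h_t\Phi(y))\le E(\Phi(y))\le\Lambda_+.$$
It follows that $y\notin\partial D$ and $(h_t\Phi(y),\zeta)\notin\partial S$. So the zeros for $t\in[0,1]$ form a compact subset of the domain, and the degree does not depend on $t$. For $t=1$ there is no zero, which contradicts (L3). ∎

### $\Gamma$-convergence results

We write $P(E)$ for the perimeter of a set and $P(E;U)$ for its perimeter in $U$. For a partition $\Omega=(\Omega^0,\dots,\Omega^m)$ of $M$ into sets of finite perimeter, put
$$Z_\Omega=\sum_az_a\chi_{\Omega^a},\qquad\mathcal P(\Omega)=\sum_{a<b}\sigma_{ab}\,\mathcal H^{N-1}(\partial^*\Omega^a\cap\partial^*\Omega^b).$$

**Proposition 2.2** (Baldo [5]; see [1, 2] for manifolds). *Suppose that $\varepsilon_n\to0$ and that $\mathcal E_{\varepsilon_n}(u_n)$ is bounded. Then a subsequence of $u_n$ converges in $L^1$ to some $Z_\Omega$, and along it $\mathcal P(\Omega)\le\liminf\mathcal E_{\varepsilon_n}(u_n)$.*

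### Isoperimetric inequalities

Let $\omega_N$ be the volume of the unit ball. We use three known results.

- **(I1)** (Bol–Fiala; see [10].) A simply connected domain $E$ in a surface of curvature at most $k$ satisfies $P(E)^2\ge4\pi|E|-k|E|^2$. By filling holes, summing over components and approximating, the same holds for every set of finite perimeter in a small geodesic disc.
- **(I2)** (Fusco–Maggi–Pratelli [13].) For $E\subset\mathbb R^N$ with $0<|E|<\infty$, there is a ball $B$ of the same volume with $(|E\triangle B|/|E|)^2\le C_N(P(E)/P(B)-1)$.
- **(I3)** (Nardulli [22].) The isoperimetric regions of $M$ of small volume $\omega_Nr^N$ are pseudo-balls. These are bounded by radial graphs, obtained from the round sphere by the implicit function theorem in the metric $r^{-2}g$. That metric is Euclidean up to $O(r^2)$ in normal coordinates, so they are $O(r^2)$-close in $C^2$ to geodesic unit balls.

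## 3. Outline for the Linking Method

Fix $\kappa\in(0,1)$. In §§3–5 the constants $c,C$ depend only on $M,g,W,\kappa$. The number $r>0$ is small, and everything is measured in $M_r=(M,r^{-2}g)$. The energy $\mathcal E_\varepsilon$ on $M$ equals $r^{N-1}$ times the energy $\mathcal E_{\varepsilon/r}$ on $M_r$, and the prescribed volumes become $\mathrm v^i/r^N$.

### Bubbles

Declare the phases $1,\dots,m'$ *major* and the phases $m'+1,\dots,m$ *minor*, where $1\le m'\le m$. Each major phase $i$ will be divided into $k^i$ equal bubbles. We assume that the radius $\varrho_i$ defined by
$$k^i\omega_N\varrho_i^N=\mathrm v^i/r^N$$
lies in $[\kappa,1]$.

Number the bubbles $j=1,\dots,K$, where $K=\sum k^i$, and let $i(j)$ be the phase of bubble $j$. Put
$$R_j=\varrho_{i(j)},\quad s_j=\omega_NR_j^N,\quad\sigma_j=\sigma_{0i(j)},\quad\lambda_j=\frac{(N-1)\sigma_j}{R_j},$$
$$L_j=N\omega_N\sigma_jR_j^{N-1},\qquad q_j(x)=-\frac{\omega_N\sigma_jR_j^{N+1}}{2(N+2)}\,r^2\operatorname{Scal}_g(x).$$
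Write $L=\sum L_j$ and $Q(x_1,\dots,x_K)=\sum q_j(x_j)$.

Set $\alpha=4$ if $\operatorname{Scal}_g$ is constant. Otherwise set $\alpha=3$ if $N=2$, and $\alpha=2$ if $N\ge3$.

**Lemma 3.1.** *Let $x\in M$ and $1\le j\le K$.*

*(i) If $|\rho-R_j|\le\kappa/2$, then*
$$\sigma_jP(B(x,\rho))-\lambda_j\big(|B(x,\rho)|-s_j\big)\le L_j+q_j(x)-c(\rho-R_j)^2+Cr^4.$$

*(ii) If $E\subset B(x,2)$ and $e:=\big||E|-s_j\big|\le s_j/2$, then*
$$\sigma_jP(E)\ge L_j+q_j(x)-C_1(r^\alpha+e).$$

*Proof.* In Euclidean space, the left side of (i) has the nondegenerate maximum $L_j$ at $\rho=R_j$. In $M_r$, the volume and the perimeter of the ball are multiplied by
$$1-\frac{r^2\rho^2\operatorname{Scal}_g(x)}{6(N+2)}+O(r^4)\qquad\text{and}\qquad1-\frac{r^2\rho^2\operatorname{Scal}_g(x)}{6N}+O(r^4),$$
respectively. This adds $q_j(x)+O(r^2|\rho-R_j|+r^4)$, and (i) follows.

For $\alpha=2$, part (ii) is the Euclidean isoperimetric inequality in normal coordinates. For $\alpha=3$, it is (I1) with $k=\frac12r^2\operatorname{Scal}_g(x)+Cr^3$.

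For $\alpha=4$, replace $E$ by an isoperimetric region of the same volume $\omega_N\rho^N$. By (I3), this region is $O(r^2)$-close to a geodesic ball of radius $\rho$, whose mean curvature is $(N-1)/\rho+O(r^2)$. So $P-\frac{N-1}\rho|\cdot|$ takes the same value on the two sets up to $O(r^4)$. The expansions above then give (ii). ∎

### The parameter space

Let $\beta\in(0,\kappa/4)$ and $c_0>0$ be the constants fixed in Lemma 4.1 below. They depend only on $M,g,W,\kappa$. A point $y\in D$ consists of:

- pairs $(x_j,\rho_j)\in M\times\mathbb R$ for $j=1,\dots,K$, taken up to permutations within each phase, such that
$$|\rho_j-R_j|<\beta,\qquad h_{jl}:=\rho_j+\rho_l-d(x_j,x_l)<\beta\quad(j\ne l);$$
- a number $t_i\in(1/2,2)$ for each minor phase $i$.

The permutations act freely, so $D$ is a relatively compact open subset of a smooth manifold. The balls $B(x_j,\rho_j)$ are allowed to overlap slightly. Put
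$$\Pi(y)=\sum_j(\rho_j-R_j)^2+\sum_{j<l}(h_{jl})_+^{N-1}.$$
A configuration $p=(p_1,\dots,p_K)$ is *$\eta$-separated* if $d(p_j,p_l)\ge R_j+R_l+4\eta$ for all $j\ne l$.

**Proposition 3.2.** *There is $\gamma_0>0$ with the following property. For each $\gamma\in(0,\gamma_0]$ there is $\tau=\tau(\gamma)>0$, and for each $\eta\in(0,\gamma_0]$ there is $\tau'=\tau'(\gamma,\eta)>0$, such that the statement below holds. Put $n_\eta=\eta^{-4N}$, and assume:*

- *(a) $Kr^\alpha\le\tau'$;*
- *(b) there is an $\eta$-separated $p^*$ with $Q(x)-c_0\Pi(y)\le Q(p^*)+\gamma/2$ for all $y\in\overline D$;*
- *(c) each minor phase $i$ has $\mathrm v^i/r^N\le\tau$, and is assigned a point $o_i$ at distance at least $n_\eta+5$ from every $p_j^*$ and from every other $o_{i'}$.*

*Let $\Lambda=L+Q(p^*)$. Then, for all small $\varepsilon$, the functional $\mathcal E_{\varepsilon,\mathrm v}$ has a critical value in $[r^{N-1}(\Lambda-2\gamma),\,r^{N-1}(\Lambda+2\gamma)]$.*

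Note that (a) forces $r$ to be small.

The idea is that separate balls of equal size within each phase form a saddle. The energy drops if the radii become unequal or if two balls overlap. It rises if the balls are deformed while their volumes and barycenters are held fixed. Balls need no frame, so parallelizability plays no role. It is essential that $\gamma_0$ depends neither on $K$ nor on $\eta$.

## 4. Photography Map

Given $y\in\overline D$, let $B_j=B(x_j,\rho_j)$. For a minor phase $i$, take the ball centered at $o_i$ of volume $t_i\mathrm v^i/r^N$. Start with phase $0$ everywhere, and paint the balls of the phases $1,\dots,m$ in this order, each over the previous ones. Call the resulting partition $\Omega(y)$.

**Lemma 4.1.** *If $\beta$ and $c_0$ are small, then every $y\in\overline D$ for which $\Omega(y)$ has the prescribed volumes satisfies*
$$\mathcal P(\Omega(y))\le L+Q(x)-2c_0\Pi(y)+C\big(Kr^4+\tau^{(N-1)/N}\big).$$

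*Proof.* The minor balls increase $\mathcal P$ by at most $C\tau^{(N-1)/N}$ and change the other volumes by at most $C\tau$. So we may omit them and estimate
$$\mathcal P(\Omega(y))-\sum_{i\le m'}\frac{(N-1)\sigma_{0i}}{\varrho_i}\Big(|\Omega^i(y)|-\frac{\mathrm v^i}{r^N}\Big).\tag{4.1}$$

If $\beta$ and $r$ are small, no three closed balls meet. Indeed, at a common point the directions to the three centers would be pairwise almost opposite.

Consider a pair with $h=h_{jl}>0$ and $i(j)\le i(l)$. Put
$$A_j=\mathcal H^{N-1}(\partial B_j\cap B_l),\qquad A_l=\mathcal H^{N-1}(\partial B_l\cap B_j),\qquad d_j=d(\cdot,x_j).$$
On $B_j\cap B_l$ we have $|d_j-\rho_j|\le h$ and $|\Delta d_j|\le C$. Apply the divergence theorem on this lens to $(d_j-\rho_j)\nabla d_j$ and to $\nabla d_j$. This gives
$$|B_j\cap B_l|\le2hA_l,\qquad A_j\le A_l+C|B_j\cap B_l|\le(1+C\beta)A_l.$$
The same inequalities hold with $j$ and $l$ exchanged. The lens contains a ball of radius $h/2$, so $A_l\ge ch^{N-1}$.

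The quantity (4.1) is the sum of the left sides in Lemma 3.1(i), plus the following term for each overlapping pair:
$$-\sigma_jA_j-\sigma_lA_l+\sigma_{i(j)i(l)}A_l+\lambda_j|B_j\cap B_l|\le-\big(\sigma_j+\sigma_l-\sigma_{i(j)i(l)}-C\beta\big)A_l.$$
By $(W_0)$, this is at most $-ch^{N-1}$ when $\beta$ is small. Lemma 3.1(i) completes the proof. ∎

**Lemma 4.2.** *For every $\vartheta>0$ there are continuous maps $\Phi_\varepsilon:\overline D\to W^{1,2}(M_r,\mathbb R^m)$ such that, whenever $\varepsilon_n\to0$ and $y_n\to y$,*
$$\Phi_{\varepsilon_n}(y_n)\to Z_{\Omega(y)}\ \text{ in }L^1,\qquad\limsup\mathcal E_{\varepsilon_n}(\Phi_{\varepsilon_n}(y_n))\le(1+\vartheta)\mathcal P(\Omega(y)).$$

*Proof.* Choose $T$ and $C^1$ paths $\varphi_{ab}:\mathbb R\to\mathbb R^m$, equal to $z_a$ on $[T,\infty)$ and to $z_b$ on $(-\infty,-T]$, with
$$\int_{\mathbb R}\tfrac12|\varphi_{ab}'|^2+W(\varphi_{ab})\le(1+\vartheta)\sigma_{ab}.$$
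Let $h_i$ be the minimum of $d(\cdot,x)-\rho$ over the balls $B(x,\rho)$ of phase $i$. Define
$$u_0=0,\qquad u_i=\sum_{a=0}^m\ell_a(u_{i-1})\,\varphi_{ai}(h_i/\varepsilon),\qquad\Phi_\varepsilon(y)=u_m.$$
This map is continuous in $y$. We have $u_i=u_{i-1}$ where $h_i\ge T\varepsilon$, and $u_i=z_i$ where $h_i\le-T\varepsilon$. This gives the $L^1$ convergence. The energy density is $O(1/\varepsilon)$, and it vanishes outside the $T\varepsilon$-neighborhoods of the spheres, which we call layers.

Two distinct spheres of $y$ can be tangent only on the geodesic through their centers. So the union $\Sigma$ of their pairwise intersections is compact and $\mathcal H^{N-1}$-null. Hence the limiting energy in the $t$-neighborhood of $\Sigma$ tends to zero with $t$.

Outside this neighborhood the layers are disjoint for large $n$. On each layer the map is either locally a well or equal to $\varphi_{ai}((d(\cdot,x)-\rho)/\varepsilon_n)$. The second case occurs along the part of the sphere that separates the phases $a$ and $i$. The coarea formula gives the energy bound. ∎

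## 5. Barycenter Constraints

Let $\delta\in(0,\kappa/4)$ be a small constant, fixed in Lemmas 5.2 and 5.3 independently of $\eta\le\delta$. In this section $r$ is small in terms of $\eta$.

A ball at distance $\eta$ from a neighbor can join it through a neck, at a cost that vanishes with $\eta$. To obtain a barrier independent of $\eta$, we let the prescribed barycenters move away from any bubble that is being deformed. The motion is governed by a parameter in
$$\Xi=\Big\{\zeta\in\mathbb R^K:\ \max_j|\zeta_j|<\delta,\ \sum_j|\zeta_j|<n_\eta\Big\}.$$

**Lemma 5.1.** *There are points $p_j(\zeta)$, continuous in $\zeta\in\overline\Xi$, with $p_j(0)=p_j^*$, $d(p_j(\zeta),p_j^*)\le n_\eta$, and*
$$d(p_j(\zeta),p_l(\zeta))\ge R_j+R_l+2\eta+\zeta_j^++\zeta_l^+\qquad(j\ne l).$$

*Proof.* Put $R=n_\eta(2n_\eta+5)/\eta$. Define $\xi(x)=(|x|^{-1}-R^{-1})_+\,x$ for $x\ne0$, and $\xi(0)=0$. In Euclidean space, set
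$$p_j(\zeta)=p_j^*+\sum_n\zeta_n^+\,\xi(p_j^*-p_n^*).$$
Each point moves by at most $n_\eta$. So only pairs with $d^*:=|p_j^*-p_l^*|\le2n_\eta+5$ need to be checked.

The map $\xi(x)+x/R$ is a subgradient of a convex radial function, so it is monotone. Its radial component is at least $1$ for $x\ne0$. Use monotonicity for $n\notin\{j,l\}$ and the radial bound for $n\in\{j,l\}$. This gives
$$\Big\langle p_j(\zeta)-p_l(\zeta),\frac{p_j^*-p_l^*}{d^*}\Big\rangle\ge d^*+\zeta_j^++\zeta_l^+-\frac{n_\eta d^*}R\ge R_j+R_l+3\eta+\zeta_j^++\zeta_l^+.$$

On $M_r$, use the same formula in normal coordinates at $p_j^*$, summing over the $p_n^*$ within distance $R$. For a pair as above, the computation takes place in a ball whose radius depends only on $\eta$. Its result therefore changes by less than $\eta$ when $r$ is small. ∎

Write $p_j=p_j(\zeta)$ and $w_j=\eta+\zeta_j^+$. The *cells* $C_j=B(p_j,R_j+w_j)$ are disjoint. Define the *defects*
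$$\mu_j(u,\zeta)=\int_{C_j}\big|u-z_{i(j)}\chi_{B(p_j,R_j)}\big|,\qquad\mu_0(u,\zeta)=\int_{M\setminus\bigcup C_j}|u|.$$
Let $\Psi(u,\zeta)=0$ be the following system.

- **(Ψ1)** Within each major phase, the numbers $\int_{C_j}\ell_{i(j)}(u)$ are equal.
- **(Ψ2)** For every $j$, $\displaystyle\int_{|x|<R_j+w_j}\ell_{i(j)}\big(u(\exp_{p_j}x)\big)\,x\,dx=0$.
- **(Ψ3)** For every $j$, $\zeta_j=\big(\mu_j^{1/(2N)}-\eta\big)_+$.

In (Ψ2) we identify $T_{p_j}M$ with $T_{p_j^*}M$ by parallel transport. There are $(K-m')+KN+K=\dim D+K-m$ equations, as Lemma 2.1 requires. The maps $\Psi$ and $\mu_j$ are continuous on $L^1\times\overline\Xi$. By (Ψ3),
$$\mu_j\le w_j^{2N},\qquad w_j\le2\delta.\tag{5.1}$$

**Lemma 5.2.** *Let $\delta$ be small. Suppose that $\Omega$ has the prescribed volumes, $\zeta\in\overline\Xi$, $\Psi(Z_\Omega,\zeta)=0$ and $\mu_0\le\delta$. Then*
$$\mathcal P(\Omega)\ge L+Q(p(\zeta))-CKr^\alpha+c\mu_0+c\sum_{j=1}^K(\mu_j^2-Cr^2)_+,$$
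*with constants independent of $\delta$ and $\eta$.*

*Proof.* *Step 1: cutting out the bubbles.* This is a standard truncation argument (cf. [19]). Let $\Omega^+=M\setminus\Omega^0$ and $m_j(t)=|(\Omega^+\cap C_j)\setminus B(p_j,t)|$. By (5.1), $m_j(R_j)\le Cw_j^{2N}$. We claim that, for a large constant $C_2$,
$$\mathcal H^{N-1}(\Omega^+\cap\partial B(p_j,t))=-m_j'(t)\le C_2w_j\,m_j(t)^{(N-1)/N}\tag{5.2}$$
on a set of $t\in(R_j,R_j+w_j)$ of positive measure. Otherwise $-(m_j^{1/N})'>C_2w_j/N$ almost everywhere. Then $m_j(R_j)^{1/N}\ge C_2w_j^2/N$, a contradiction.

Choose a generic radius $t_j$ satisfying (5.2). Let $\Omega_j$ agree with $\Omega$ in $B(p_j,t_j)$ and be phase $0$ elsewhere. Put $F_0=\Omega^+\setminus\bigcup_jB(p_j,t_j)$. The relative isoperimetric inequality in $C_j$ gives
$$m_j(t_j)^{(N-1)/N}=|F_0\cap C_j|^{(N-1)/N}\le CP(F_0;C_j).\tag{5.3}$$
So the total area of the cuts is at most $C\delta P(F_0)$. For small $\delta$ it follows that
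$$\mathcal P(\Omega)\ge\sum_j\mathcal P(\Omega_j)+cP(F_0).$$

*Step 2: removing foreign phases* (cf. [16, 25]). Fix $j$, let $i=i(j)$, and put $F_j=\bigcup_{a\ne0,i}\Omega_j^a$. The numbers $\phi_a=\frac12(\sigma_{0a}+\sigma_{0i}-\sigma_{ia})$ satisfy $0=\phi_0\le\phi_a\le\phi_i=\sigma_j$. By $(W_0)$, we have $|\phi_a-\phi_b|\le\sigma_{ab}$, with strict inequality for $a\ne b$ unless $\{a,b\}=\{0,i\}$.

Hence $\phi=\sum_a\phi_a\chi_{\Omega_j^a}$ satisfies $|D\phi|(M)+cP(F_j)\le\mathcal P(\Omega_j)$. By the coarea formula, some superlevel set $E_j$ of $\phi$ satisfies $\Omega_j^i\subset E_j\subset\Omega_j^i\cup F_j$ and $\sigma_jP(E_j)\le|D\phi|(M)$. Therefore
$$\mathcal P(\Omega)\ge\sum_{j=1}^K\sigma_jP(E_j)+c\sum_{j=0}^KP(F_j).\tag{5.4}$$

*Step 3: volumes.* Put
$$f_0=\Big|F_0\setminus\bigcup C_j\Big|,\qquad f_j=|F_j|+|F_0\cap C_j|\quad(j\ge1),\qquad f=\sum_{j\ge0}f_j.$$
Each $f_j$ is at most $C\delta$, and $f_0\ge c\mu_0$. Use (5.3) and the scale-invariant isoperimetric inequality of $M$, noting that $|M\setminus F_0|\ge c$. They give
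$$\sum_{j\ge0}P(F_j)\ge c\sum_{j\ge0}f_j^{(N-1)/N}\ge c\,\delta^{-1/N}f.\tag{5.5}$$

The part of a major phase that lies outside its own cells is contained in $\bigcup_{j\ge0}F_j$. By (Ψ1) and the volume constraint, this implies $\sum_j\big||\Omega^{i(j)}\cap C_j|-s_j\big|\le f$. So the numbers $e_j=\big||E_j|-s_j\big|$ satisfy $\sum e_j\le2f$. Also $e_j\le C(\mu_j+r^2)\le s_j/2$. By Lemma 3.1(ii),
$$\Delta_j:=\sigma_jP(E_j)-L_j-q_j(p_j)+C_1(r^\alpha+e_j)\ge0.$$
For small $\delta$, (5.4) and (5.5) now yield
$$\mathcal P(\Omega)\ge L+Q(p)-C_1Kr^\alpha+f_0+\sum_{j=1}^K(\Delta_j+e_j+f_j).\tag{5.6}$$

*Step 4: stability.* Put $b_j=\Delta_j+e_j+f_j+r^2$. By (5.6), it remains to show that $\mu_j^2\le Cb_j$. We may assume that $b_j$ is small.

In normal coordinates at $p_j$, the Euclidean isoperimetric deficit of $E_j$ is at most $Cb_j$. By (I2), there is a Euclidean ball $B$ of radius $R_j$ with $|E_j\triangle B|\le C\sqrt{b_j}$. In particular, $B$ meets $C_j$. By (Ψ2), $\big|\int_{E_j}x\,dx\big|\le Cf_j$. So the center of $B$ lies within $C\sqrt{b_j}$ of the origin. Hence
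$$\mu_j\le C\big(|E_j\triangle B(p_j,R_j)|+f_j\big)\le C\sqrt{b_j}.\qquad∎$$

**Lemma 5.3.** *Let $\delta$ and $\tau$ be small. Consider the system formed by $\Psi(Z_{\Omega(y)},\zeta)=0$ and the $m$ volume constraints. It has exactly one solution $(y^*,0)$ in $\overline D\times\overline\Xi$. This solution is interior, satisfies $\mu_0<\delta$, and has local degree $\pm1$.*

*Proof.* The minor balls are disjoint from each other and from the cells. So the volume constraints force $t_i=1$.

At a solution, no $\overline{B_l}$ meets a sphere $\partial B(p_j,R_j+w_j/2)$. Otherwise $B_l$ would contain a ball of radius $w_j/4$ inside $C_j\setminus B(p_j,R_j)$. This would give $\mu_j\ge cw_j^N$, contrary to (5.1).

Since $\mu_j$ is small, some ball of phase $i(j)$ meets $B(p_j,R_j)$. That ball is therefore compactly contained in $C_j$. There are $K$ balls and $K$ cells. So after relabeling, $B_j\Subset C_j$ for every $j$.

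Write $x_j=\exp_{p_j}x$. The integral in (Ψ2) is a smooth function of $(x,\rho_j)$. It vanishes for $x=0$ and is $C^1$-close to $\omega_N\rho_j^Nx$. Hence $x_j=p_j$. By (Ψ1) and the volume constraint, $|B_j|=s_j$. Thus $\rho_j=R_j+O(r^2)$ and $\mu_j=O(r^2)$, and (Ψ3) gives $\zeta=0$.

Conversely, these values define an interior solution, with $\mu_0\le C\tau<\delta$. Near it, (Ψ3) reads $\zeta=0$. For $\zeta=0$, the remaining equations are smooth in $y$, with a block triangular and invertible differential. So the local degree is $\pm1$. ∎

*Proof of Proposition 3.2.* We apply Lemma 2.1 on $M_r$, with $\Phi=\Phi_\varepsilon$, $\mu=\mu_0$ and $\Lambda_\pm=\Lambda\pm2\gamma$. The map $V$ measures the difference between the volumes and their prescribed values.

*(L1).* Suppose that $\Omega(y)$ has the prescribed volumes. For small $\tau$ and $\tau'$, Lemma 4.1 and (b) give
$$\mathcal P(\Omega(y))\le\Lambda+\gamma-c_0\Pi(y).$$
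Such a $y$ has all $t_i=1$. So if $y\in\partial D$, then $\Pi(y)\ge\beta^{N+1}$. Require $4\gamma_0\le c_0\beta^{N+1}$; then $\mathcal P(\Omega(y))\le\Lambda-3\gamma$ in that case. Choose $\vartheta$ small in Lemma 4.2. By compactness of $\overline D$, (L1) holds for small $\varepsilon$.

*(L2).* Each $q_j$ is $Cr^3$-Lipschitz, and is constant if $\alpha=4$. Hence $|Q(p(\zeta))-Q(p^*)|\le Cn_\eta Kr^\alpha$. For small $\tau'$, Lemma 5.2 therefore gives $\mathcal P(\Omega)\ge\Lambda-\gamma$.

On the boundary there are three possibilities:

- $\mu_0=\delta$;
- some $\zeta_j=\delta$, so that $\mu_j\ge\delta^{2N}$;
- $\sum\zeta_j=n_\eta$, so that at least $\eta^{-4N}$ indices have $\zeta_j>0$, and hence $\mu_j^2>\eta^{4N}$.

In each case the last two terms in Lemma 5.2 add up to at least $c\delta^{4N}$, where $c$ does not depend on $\eta$. Require $\gamma_0\le\delta$ and $4\gamma_0\le c\delta^{4N}$. Then $\mathcal P(\Omega)\ge\Lambda+3\gamma$ on the boundary. All the constraints are closed in $L^1\times\overline\Xi$. So Proposition 2.2 gives (L2) for small $\varepsilon$.

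*(L3).* By Lemma 4.2, the map in (L3) converges uniformly to the map of Lemma 5.3. So its degree is one for small $\varepsilon$. ∎

## 6. Spikes

In this section $N\ge3$ and $\nabla^2W(\bar u)>0$. We fix $k\ge1$, and constants may depend on $k$ and $\mathrm v$. Put
$$G(w)=W(\bar u+w)-W(\bar u)-\nabla W(\bar u)\cdot w.$$
Since $\sum\theta^iG(z_i-\bar u)=-W(\bar u)<0$, the function $G$ takes negative values. On the other hand, $G\ge c|w|^2$ both for small and for large $|w|$. Hence
$$c|w|^2-C\min\{|w|^2,|w|^{\mathsf p},|w|^{2^*}\}\le G(w)\le C(|w|^2+|w|^{\mathsf p}).\tag{6.1}$$

We work on $M_\varepsilon=(M,\varepsilon^{-2}g)$, whose Sobolev constants are uniform in $\varepsilon$. Let $X$ be the space of $W^{1,2}$ maps of mean zero. For $w\in X$,
$$\mathcal E_\varepsilon(\bar u+w)=\varepsilon^{-1}W(\bar u)|M|+\varepsilon^{N-1}J_\varepsilon(w),\qquad J_\varepsilon(w)=\int_{M_\varepsilon}\tfrac12|\nabla w|^2+G(w).$$

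On $\mathbb R^N$, write $\mathcal A(w)=\frac12\int|\nabla w|^2$, $\mathcal B(w)=-\int G(w)$ and $J=\mathcal A-\mathcal B$. By (6.1) and the Sobolev inequality, $S_0=\inf\{\mathcal A:\mathcal B=1\}$ lies in $(0,\infty)$. By scaling,
$$\mathcal A\ge S_0\,\mathcal B_+^{1-2/N}.\tag{6.2}$$
Let $J_0>0$ be the maximum of $S_0s^{1-2/N}-s$, attained at $s=b$. A *ground state* is a map with $\mathcal B=b$ and $J=J_0$.

Part (i) of the next lemma goes back to Brezis and Lieb [9], and the symmetry argument is that of Mariş [20].

**Lemma 6.1.** *(i) If $\mathcal B(w_n)\to b$ and $J(w_n)\to J_0$, then a subsequence converges in $W^{1,2}$, after translations, to a ground state.*

*(ii) There are a radial ground state $U$, a radial $\psi\in C_c^\infty$ and $t_0>0$ such that, for $|t|\le t_0$, the function $\mathcal B(U+t\psi)$ is strictly monotone and $J(U+t\psi)\le J_0-ct^2$.*

*Proof.* (i) By (6.1), $w_n$ is bounded in $W^{1,2}$ and does not tend to zero in $L^{\mathsf p}$. By Lions' lemma [18], after translations, $w_n\rightharpoonup w\ne0$. The Brezis–Lieb splitting of $\mathcal A$ and $\mathcal B$, together with (6.2), gives
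$$S_0b^{1-2/N}=\mathcal A(w)+\lim\mathcal A(w_n-w)\ge\mathcal A(w)+S_0\big(b-\mathcal B(w)\big)_+^{1-2/N}.$$
Now $\mathcal A(w)>0$ and $w$ satisfies (6.2). By strict concavity, $\mathcal B(w)=b$. So $\mathcal A(w_n-w)$ and $\mathcal B(w_n-w)$ tend to zero, and (6.1) gives strong convergence.

(ii) Ground states exist by (i). They give equality in (6.2), so they solve $\Delta U=\nabla G(U)$. By elliptic regularity, they lie in $C^2\cap W^{2,2}$ and vanish at infinity.

If a hyperplane bisects $\mathcal B$, then the even reflections of the two halves are again ground states. Reflecting in $N$ orthogonal directions gives a ground state with $U(-x)=U(x)$. Every hyperplane through the origin now bisects $\mathcal B$. The reflected maps are $C^1$, so the normal derivative of $U$ vanishes on each such hyperplane. Thus $U$ is radial.

Summing the identities $J''(U)[\partial_iU,\partial_iU]=0$ gives, for the radial derivative $U'$,
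$$J''(U)[U',U']=-(N-1)\int|U'|^2/|x|^2<0.$$
Take a radial $\psi\in C_c^\infty$ close to $U'$ in $W^{1,2}$. Since $\Delta U\not\equiv0$, we can also arrange that $\mathcal B'(U)\psi\ne0$. ∎

Fix distinct points $p_1,\dots,p_k\in M$. Put $R=\varepsilon^{-1/2}$ and $C_j=B(p_j,2R)\subset M_\varepsilon$. In normal coordinates $x$ on $C_j$, the metric is Euclidean up to $O(\varepsilon)$. With $\Theta(x)=x/\sqrt{1+|x|^2}$, define
$$\Psi_j(w)=\Big(b+\int_{C_j}G(w),\ \int_{C_j}\Theta(x)|w|^2\Big),\qquad\mu(w)=\|w\|_{W^{1,2}(M_\varepsilon\setminus\bigcup B(p_j,R))}.$$

**Lemma 6.2.** *Let $\delta$ be small. Consider a sequence $\varepsilon\to0$ and maps $w=w_\varepsilon\in X$ with $\Psi(w)=0$, $\mu(w)\le\delta$ and $\limsup J_\varepsilon(w)\le kJ_0$. Then, along a subsequence, $J_\varepsilon(w)\to kJ_0$ and $\mu(w)\to0$, and $w$ converges locally around each $p_j$ to a ground state.*

*Proof.* By the constraints and (6.1), $\int G(w)\ge-kb-C\delta^2$. So $\nabla w$ is bounded in $L^2$. By the Sobolev–Poincaré inequality and (6.1), $w$ is bounded in $W^{1,2}$.

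Each region $C_j\setminus B(p_j,R)$ contains an annulus of width $3$ on which the $W^{1,2}$ norm of $w$ tends to zero. Cutting off there, we write $w=w_0+\sum_{j=1}^kw_j+o(1)$ in $W^{1,2}$, with disjoint supports. Here $w_j$ is supported in $C_j$ and equals $w$ on $B(p_j,R)$, and $\|w_0\|\le\delta+o(1)$.

By (6.1), $J_\varepsilon(w_0)\ge c\|w_0\|^2$. By the first component of $\Psi_j$, $|\mathcal B(w_j)-b|\le C\|w_0\|^2+o(1)$. So (6.2) gives $J(w_j)\ge J_0-C\|w_0\|^4-o(1)$. For small $\delta$,
$$J_\varepsilon(w)=J_\varepsilon(w_0)+\sum_jJ(w_j)+o(1)\ge kJ_0+\tfrac c2\|w_0\|^2-o(1).$$
Hence $w_0\to0$, $\mathcal B(w_j)\to b$ and $J(w_j)\to J_0$.

By Lemma 6.1(i), each $w_j$ converges strongly after translations. If the translations diverged, the norm of the second component of $\Psi_j$ would tend to the squared $L^2$ norm of the limit, which is not zero. So they are bounded, and the lemma follows. ∎

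*Proof of Theorem C.* Regard $U$ and $\psi$ as functions of the radius. Choose $\rho_0$ such that $\operatorname{supp}\psi\subset[0,\rho_0)$ and
$$\tfrac12|U'|^2+G(U)>0\quad\text{on }[\rho_0,\infty).$$
This is possible because $U\to0$ and, by uniqueness for the radial equation, $(U,U')$ does not vanish.

Let $D$ consist of the unordered $k$-tuples of pairs $(x_j,t_j)\in M_\varepsilon\times(-t_0,t_0)$ with $d(x_j,x_l)>2\rho_0$. With $d_j=d(\cdot,x_j)$, put
$$w_y=U\big(\min_jd_j\big)+\sum_jt_j\psi(d_j).$$
Let $\Phi(y)$ be $w_y$ minus its mean. The volume density of $M_\varepsilon$ in polar coordinates is at most $C\rho^{N-1}$, and $U\in L^2$. So the mean is $o(1)$ in $L^2(M_\varepsilon)$, uniformly in $y$.

*(L1).* On the Voronoi cell of $x_j$, which contains $B(x_j,\rho_0)$, we have $w_y=(U+t_j\psi)(d_j)$. The energy of $(U+t_j\psi)(d_j)$ on all of $M_\varepsilon$ is $J(U+t_j\psi)+o(1)$, by dominated convergence. Its energy density is positive outside the Voronoi cell. If $d(x_j,x_l)=2\rho_0$, this density is bounded below on $B(x_l,\rho_0/2)$. Therefore
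$$J_\varepsilon(\Phi(y))\le kJ_0+o(1)\ \text{ on }\overline D,\qquad J_\varepsilon(\Phi(y))\le kJ_0-c+o(1)\ \text{ on }\partial D.$$

*(L2).* By Lemma 6.2, $J_\varepsilon\ge kJ_0-o(1)$ on $S$, and $J_\varepsilon\ge kJ_0+c$ on $\partial S$ for small $\varepsilon$.

*(L3).* Apply Lemma 6.2 to the zeros of $\Psi\circ\Phi$ with $\mu\le\delta$. It shows that, for some fixed $\rho_1$ and all small $\varepsilon$, they lie in $\prod_j\big(B(p_j,\rho_1)\times(-t_0,t_0)\big)$. On the closure of this set, $\mu\circ\Phi\to0$, and $\Psi\circ\Phi$ converges uniformly to the product of $k$ copies of
$$(x,t)\mapsto\Big(b-\mathcal B(U+t\psi),\ \int\Theta(x+x')\,|(U+t\psi)(x')|^2\,dx'\Big).$$
The first component is strictly monotone in $t$ and vanishes at $t=0$. The second has positive scalar product with $x\ne0$, because $\Theta$ is odd and strictly monotone. So the degree is one.

Lemma 2.1, with $H=X$ and $n=n'=0$, now gives a critical value of $J_\varepsilon$ in $[kJ_0-\gamma,kJ_0+\gamma]$, for every small $\gamma$ and all small $\varepsilon$. ∎

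## 7. Proof of the Main Results

### Arbitrary volumes

Let $N\le3$. After translating $W$ and relabeling the phases, we may assume that $\theta^0\ge\theta^i$ for all $i$. All phases $i\ge1$ will be major. Given numbers $a_i\in(0,1/2)$, put
$$k^i=\big\lceil\mathrm v^i/(\omega_Na_i^Nr^N)\big\rceil,\qquad\kappa=\tfrac12\min_ia_i.\tag{7.1}$$
Then $\varrho_i\le a_i$, $\varrho_i=a_i+O(r^N)$ and $K\le Cr^{-N}$. In this subsection, subsets of $M$ are measured with $g$, while the separation of centers refers to $M_r$.

**Lemma 7.1.** *One can choose the $a_i$, numbers $\hat\theta^i>\theta^i$ and $\eta_0>0$ so that the following holds. Every sufficiently small geodesic ball $O$ contains, for all small $r$, an $\eta_0$-separated family of centers with at least $\hat\theta^i|O|k^i/\mathrm v^i$ members of each phase $i$. In particular, $\eta_0$-separated configurations exist for small $r$.*

*Proof.* We first build a $\mathbb Z^N$-periodic family of disjoint closed balls in $\mathbb R^N$. The balls of phase $i$ will have a common radius $a_i$ and will cover a fraction in $(\theta^i,\theta^i+\epsilon)$, where $\epsilon$ is small.

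Suppose that the phases below $i$ have been placed. The free region then has fraction at least $\theta^0+\theta^i-m\epsilon\ge2\theta^i-m\epsilon$. Consider the balls of radius $0.499/n$ centered on $n^{-1}\mathbb Z^N$. Since $N\le3$, those contained in the free region cover more than $0.52$ of it when $n$ is large. A suitable periodic subfamily therefore serves for phase $i$.

Now scale this packing by $r$, and transplant it to $O$ by the exponential map. This proves the first assertion. For the second, cover most of $M$ by finitely many disjoint closed balls $O$, and discard the surplus centers. ∎

On a surface $Q$ is of order one, which is comparable to the energy of one bubble. So $p^*$ has to be chosen almost optimally.

**Lemma 7.2.** *Let $N=2$ and $\gamma>0$. Every sequence $r\to0$ has a subsequence along which hypothesis (b) of Proposition 3.2 holds with a fixed $\eta>0$.*

*Proof.* Since $Kr^2\le C$, we have $|Q|\le C$. Let $y=(x_j,\rho_j)$ maximize $Q-c_0\Pi$ on $\overline D$. Comparison with a separated configuration shows that $\Pi(y)\le C$. It suffices to find an $\eta$-separated $p^*$ with $Q(p^*)\ge Q(x)-\gamma/2$.

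Give each center of phase $i$ the mass $\mathrm v^i/k^i$. Along a subsequence, these measures converge weakly to a measure $\nu^i$ of total mass $\mathrm v^i$. The centers are at mutual distance at least $\kappa$ in $M_r$, so $\nu^i\le C\,dv_g$.

Fix a small $t>0$. By Lyapunov's convexity theorem, there is a Borel set of area $t|M|$ to which each $\nu^i$ gives mass $t\mathrm v^i$. Approximating this set, we find a finite union $A$ of disjoint small closed discs, and $\epsilon\in(0,t)$, such that
$$|A|\le2t|M|,\qquad\hat\theta^i|A|\ge\nu^i(A)+3\epsilon\quad\text{for all }i.$$
Next choose $h\in(0,1/20)$ and finitely many disjoint closed discs $O\subset M\setminus A$ with the following properties:

- on each $O$, normal coordinates are $(1+h)$-bi-Lipschitz, and $\operatorname{Scal}_g$ oscillates by at most $t$;
- the concentric discs $O'$, with $1-10h$ times the radius, cover $M\setminus A$ up to a set of $\nu^i$-measure less than $\epsilon$, for every $i$.

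Discard the centers that lie outside all the discs $O'$. Also discard those with $|\rho_j-R_j|>h\kappa/4$ or with some $h_{jl}>h\kappa/2$; there are boundedly many of these, because $\Pi(y)\le C$. The remaining centers satisfy $d(x_j,x_l)\ge(1-h)(R_j+R_l)$.

In each $O$, dilate the remaining centers by the factor $1+5h$. They stay in $O$, and now $d(x_j,x_l)\ge(1+h)(R_j+R_l)$. Finally, fill $A$ using Lemma 7.1. For small $r$, the resulting family is $\eta$-separated with $\eta=\min\{\eta_0,h\kappa/2\}$. Its mass in phase $i$ is at least
$$\mathrm v^i-\nu^i(A)-\epsilon+\hat\theta^i|A|-o(1)>\mathrm v^i.$$
So we can keep all the dilated centers and complete them to a configuration $p^*$ by centers in $A$.

At most $Ctr^{-2}$ centers have been replaced, and each changes $Q$ by at most $Cr^2$. Every other center changes $Q$ by at most $Ctr^2$. Thus $|Q(p^*)-Q(x)|\le Ct$, and it remains to take $t$ small. ∎

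*Proof of Theorem B.* Use (7.1), and take $\gamma=\gamma_0$. In both cases $\alpha>N$, so $Kr^\alpha\to0$ as $r\to0$. Hypothesis (c) is void.

If $\operatorname{Scal}_g$ is constant, then $Q$ is constant, and (b) follows from Lemma 7.1. If $N=2$, then by Lemma 7.2 every sequence $r\to0$ has a subsequence along which Proposition 3.2 applies. In either case, for every sufficiently small $r$ and all small $\varepsilon$, there is a critical value
$$r^{N-1}\big(L+Q(p^*)+O(1)\big)=\frac{A_0}r+A_1r+O(r^{N-1}),\qquad A_0=N\sum_{i\ge1}\frac{\sigma_{0i}\mathrm v^i}{a_i}.$$
Here $A_1=0$ if $N=2$. If $N=3$, it is a constant coming from $Q$. Given a large $t$, choose a small $r$ with $A_0/r+A_1r=t$. Then $r$ is comparable to $1/t$, and the theorem follows. ∎

**Remark 7.3.** Suppose that $N\ge3$, that the volumes are fixed and that $\operatorname{Scal}_g$ is not constant. Then $Q$ varies by an amount of order $r^{2-N}$ as the bubbles move, and we cannot arrange (a) and (b). In high dimensions there is a second obstacle: equal balls cannot fill half of the space.

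### Small volumes

*Proof of Theorem D.* Order the phases so that $\mathrm v^1\ge\dots\ge\mathrm v^m$. For $1\le k\le n$, define $r=r_k$ by $k\omega_Nr^N=\mathrm v^1$, and put $k^i=\lceil k\mathrm v^i/\mathrm v^1\rceil$. Define $\varrho_i$ as in §3, for every $i$. Then $\varrho_1=1$, all $\varrho_i\le1$, and $k^i=1$ whenever $\varrho_i<1/2$. The levels
$$\mathcal L(k)=N\omega_N^{1/N}\sum_{i=1}^m\sigma_{0i}(k^i)^{1/N}(\mathrm v^i)^{(N-1)/N}$$
are comparable to $k^{1/N}|\mathrm v|^{(N-1)/N}$. For some $c_1=c_1(N,W)>0$, they satisfy
$$\mathcal L(k)\ge c_1r_k^{N-1},\qquad\mathcal L(k+1)-\mathcal L(k)\ge c_1r_k^{N-1}.$$
So it suffices to find a critical value within $\frac13c_1r_k^{N-1}$ of each $\mathcal L(k)$.

Put $\kappa_0=1/2$. Given $\kappa_l$, take the constants of Proposition 3.2 for $\kappa=\kappa_l$, $\gamma=\min\{\gamma_0,c_1/12\}$ and $\eta=\gamma_0$. Then choose $\kappa_{l+1}<\kappa_l$ so small that
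$$\omega_N\kappa_{l+1}^N\le\tau,\qquad mN\omega_N\max_i\sigma_{0i}\,\kappa_{l+1}^{N-1}\le c_1/12.$$
Among the $m$ intervals $[\kappa_{l+1},\kappa_l)$ with $0\le l<m$, one contains none of $\varrho_2,\dots,\varrho_m$. For this $l$, declare a phase major if $\varrho_i\ge\kappa_l$ and minor otherwise, relabeling if necessary.

We have $Kr^2\le C(k^{N-2}|\mathrm v|^2)^{1/N}$. By choosing $c$ small, we make this as small as we please, for all the finitely many values of $l$. This gives (a). It also gives $|Q|\le\gamma/4$, so (b) holds for any $\eta$-separated $p^*$. Since $Kr^N\le Kr^2$ is small, $M_r$ contains $K+m$ points at mutual distance at least $n_\eta+5$. These provide $p^*$ and the points $o_i$ in (c).

The critical value given by Proposition 3.2 differs from $\mathcal L(k)$ by at most
$$\big(2\gamma+\gamma/4+c_1/12\big)r^{N-1}<\tfrac13c_1r^{N-1}.\qquad∎$$

*Proof of Theorem A.* In cases 1 and 2, apply Theorem B to any finite number of disjoint intervals. In case 3, the values in Theorem C for $k=1,\dots,n$ are distinct when $\varepsilon$ is small, and $n$ is arbitrary. Finally, $\nabla^2W(0)>0$. So $\nabla^2W(\bar u)>0$ whenever all $\mathrm v^i/|M|$, $i\ge1$, are small in terms of $W$. ∎

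## List of Notations

- $\mathrm v^i$, $\theta^i$, $\bar u$: phase volumes, volume fractions and mean value.
- $\sigma_{ab}$, $\mathcal P$, $P$: surface tensions, weighted perimeter and ordinary perimeter.
- $M_r$: the manifold $M$ with the metric $r^{-2}g$.
- $K$, $R_j$, $s_j$, $L_j$: number of bubbles, and their Euclidean radii, volumes and energies.
- $Q$, $\Pi$: curvature term, and penalty for wrong radii and overlaps.
- $D$, $\Phi_\varepsilon$: parameter space and photography map.
- $C_j$, $\mu_j$, $\Psi$: cells, defects and constraints.
- $J_0$, $U$: ground state energy and radial ground state.
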